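# Long increasing prefixes force inversion monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pattern $\sigma$ is inversion monotone if, for every $k$, the number of $\sigma$-avoiding permutations of length $n$ with $k$ inversions is weakly increasing in $n$. Claesson, Jelínek and Steingrímsson (2012) conjectured that every pattern other than an identity has this property. The claim is immediate unless $\sigma$ begins with its smallest entry and ends with its largest, and it had not been proved for any pattern of that form.

We prove the conjecture, for all $n$ and $k$, for the patterns $12\ldots a\oplus\rho$, provided that the inversion graph of $\rho$ has a component larger than an absolute constant and $a$ exceeds a fixed polynomial in $|\rho|$. Together with a recent bound on Stanley–Wilf limits, this gives $(m!)^{1-o(1)}$ nontrivial inversion monotone patterns of length $m$.

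## 1 Introduction

The inversion graph $G_\pi$ of a permutation $\pi$ has the entries of $\pi$ as its vertices and the inversions as its edges. Let $\operatorname{Av}_n^k(\sigma)$ be the set of $\sigma$-avoiding permutations whose inversion graphs have $n$ vertices and $k$ edges, and let $\operatorname{av}_n^k(\sigma)$ be its size. The pattern $\sigma$ is *inversion monotone* if
$$\operatorname{av}_n^k(\sigma)\le \operatorname{av}_{n+1}^k(\sigma)\tag{1}$$
for all $n$ and $k$. Claesson, Jelínek and Steingrímsson [CJS12] introduced this property as a route to the Stanley–Wilf limit of $1324$. The identity patterns $\mathrm{id}_a=12\ldots a$ with $a\geq2$ do not have it, by the Erdős–Szekeres theorem. Their Conjecture 20 asserts that all other patterns do.

If $\sigma$ does not begin with $1$, then $\pi\mapsto1\oplus\pi$ proves (1). A symmetric map works if $\sigma$ does not end with its maximum. We call the remaining nonidentity patterns *nontrivial*. As Claesson, Linusson, Ulfarsson and Verkama record [CLUV26], the conjecture was open for every nontrivial pattern.

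The known partial results are of three kinds. For $1324$, Linusson and Verkama [LV25] proved (1) when $k\le 2n-7$, and Meng [Men26] reached $k\le 2n+c\sqrt n$ for large $n$. Some nontrivial *sets* of patterns, such as $\{1324,231\}$, are inversion monotone [CLUV26]. Finally, Opler [Opl15] proved the analogue of the conjecture for the major index.

Our starting point is Verkama's explanation [Ver26] of the range $k\le 2n-7$ in terms of connectivity. With so few edges, the inversion graph of a $1324$-avoider is disconnected or nearly so, and the new entry can be put in the gap. For larger $k$ there need not be any small separator. We show that a long increasing prefix in the pattern overcomes this difficulty. Write $L(\gamma)$ for the Stanley–Wilf limit of a pattern $\gamma$.

**Theorem A.** *There are absolute constants $T$ and $C$ with the following property. Let $\rho$ be a pattern whose inversion graph has a component with at least $T$ vertices, and put $h=\log L(1\oplus\rho)$. Then $\mathrm{id}_a\oplus\rho$ is inversion monotone for every $a\ge Ch^2\log(2h)$.*

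The resulting pattern is nontrivial whenever $\rho$ ends with its maximum. Some condition on $\rho$ is necessary, since $\rho$ must not be an identity. Ours excludes at most $T^m$ of the $m!$ patterns of length $m$.

Fox [Fox13] proved that $h=O(|\rho|)$, so a prefix of polynomial length always suffices. Often much less is needed. A layered pattern of length $m$ has limit at most $4m^2$ [CJS12], so $\mathrm{id}_a\oplus(t\ldots21)\oplus1$ is inversion monotone for all large $t$ and all $a\ge(\log t)^3$.

**Theorem B.** *The number of nontrivial inversion monotone patterns of length $m$ is $(m!)^{1-o(1)}$.*

This count uses a bound on Stanley–Wilf limits from the recent preprint [SW26]. With Fox's bound in its place, the same argument gives at least $(m!)^{1/2-o(1)}$ patterns. Theorem A depends on neither bound.

For most values of $k$, we prove more than (1).

**Theorem C.** *There is an absolute constant $D$ such that every pattern $\sigma=\mathrm{id}_a\oplus\rho$ as in Theorem A satisfies*
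$$\operatorname{av}_n^k(\sigma)\le\tfrac34\operatorname{av}_{n+1}^k(\sigma)\qquad\text{whenever } n\ge a \text{ and } Dn\le k\le\tbinom n2-Dn.$$

Our method does not apply to $1324$, which has neither a long prefix nor a large component.

**Outline.** Section 2 treats the values of $k$ within $Dn$ of either end of the range, where the prefix is not needed. Sections 3 and 4 treat the rest. In Section 3 we double an entry and then cancel the new inversions by sliding other entries past each other. This succeeds unless part of the permutation is very repetitive. In Section 4 we delete the repetitive entries and reuse them in many different ways. Section 5 assembles the proofs, Section 6 lists open questions, and the appendix proves two counting estimates.

The idea of inserting an entry and compensating with shifts appears in the injection for $\{1324,231\}$ in [CLUV26]. Peeling off left-to-right minima from avoiders of a pattern with an increasing prefix is classical; see e.g. Bóna [Bón05].

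**Preliminaries.** We draw $\pi$ as the set of points $(i,\pi(i))$, and speak of columns, rows and compass directions. A set of entries is identified with the pattern it forms. The sums $\oplus$ and $\ominus$ have their usual meaning, and the empty permutation is allowed. The *components* of $\pi$ are its indecomposable direct summands. They correspond to the components of $G_\pi$. A *prefix* of a permutation is the sum of its first several components, possibly none or all of them.

We write $\operatorname{coinv}(\pi)=\binom{|\pi|}2-\operatorname{inv}(\pi)$. The *degree* of an entry is its degree in the inversion graph. An entry $(i,j)$ has at least $j-i$ smaller entries to its right, and at least $i-j$ larger entries to its left. Hence
$$|i-j|\le\deg(i,j).\tag{2}$$

The limit $L(\gamma)$ is finite [MT04], and at most $L(\gamma)^m$ permutations of length $m$ avoid $\gamma$ [Arr99]. Logarithms are natural. For $c,u>0$, the number of sets of positive integers with sum at most $cu^2$ is at most
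$$e^{cu}\prod_{i\ge1}(1+e^{-i/u})\le e^{(c+1)u}.\tag{3}$$

We will use random maps in place of injections. Suppose that each element of a finite set $\mathcal A$ is sent to a random element of $\mathcal B$. The *load* of $y\in\mathcal B$ is $\sum_{x\in\mathcal A}\mathbb P(x\mapsto y)$. The loads add up to $|\mathcal A|$, so if each is at most $\theta$, then $|\mathcal A|\le\theta|\mathcal B|$. Upper bounds on loads multiply under composition.

## 2 Split permutations and the two ends

In this section, $\sigma=\alpha\oplus\tau\oplus\beta$ is any pattern with a distinguished component $\tau$.

**Definition 2.1.** A permutation $\pi$ is *split* if $\pi=\pi'\oplus\pi''$, where $\pi'$ avoids $\alpha\oplus\tau$ and $\pi''$ avoids $\tau\oplus\beta$. We may then take $\pi'$ to be the longest prefix that avoids $\alpha\oplus\tau$. With this choice, define
$$\pi[Z]=\pi'\oplus Z\oplus\pi''.$$

**Lemma 2.2.** *Split permutations avoid $\sigma$, and every pattern of a split permutation is split. If $\pi$ is split and $Z$ avoids $\tau$, then $\pi[Z]$ is split, and its longest prefix avoiding $\alpha\oplus\tau$ is $\pi'\oplus Z$. In particular, $\pi[Z]$ and $|Z|$ determine $\pi$ and $Z$.*

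*Proof.* An occurrence of $\tau$ in a direct sum lies in one summand. This shows that split permutations avoid $\sigma$, and that $\pi'\oplus Z$ avoids $\alpha\oplus\tau$. Any longer prefix of $\pi[Z]$ contains $\alpha\oplus\tau$, by the maximality of $\pi'$. Closure under taking patterns is clear. ∎

We need two estimates for permutations with linearly many inversions. They are proved in the appendix. The second is a version of the exponential tail bound for components of Mallows permutations [BB17].

**Lemma 2.3.** *Let $D\ge1$.*

1. *For every $\varepsilon>0$ there is a $T_0$ such that, whenever $n\ge T_0$ and $0\le j\le Dn$, at least $e^{-\varepsilon n}\binom{n+j}{n}$ permutations of length $n$ with $j$ inversions have all their components shorter than $T_0$.*
2. *There is a $c>0$ such that, for all large $n$ and all $j\le Dn$, at most $e^{-cn}\binom{n+j}{n}$ permutations of length $n$ with $j$ inversions are indecomposable.*

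For comparison, inversion tables show that there are at most $\binom{n+j}n$ permutations of length $n$ with $j$ inversions in total.

**Proposition 2.4.** *For every integer $D\ge1$ there is a $T$ such that, if $|\tau|\ge T$, then (1) holds whenever $k\le Dn$ or $k\ge\binom n2-Dn$.*

*Proof.* We may assume that $\sigma$ begins with $1$ and that $n+1\ge|\sigma|$, since otherwise $\pi\mapsto1\oplus\pi$ proves (1). Thus $n\geq T$. Call a permutation *fine* if all of its components are shorter than $T$. Fine permutations avoid $\tau$.

*The upper end.* Let $j=\binom n2-k$, where $0\le j\le Dn$. Then $\operatorname{av}_n^k(\sigma)\le\binom{n+j}n$. Since $\sigma$ is not a skew sum, the reverse of a fine permutation avoids $\sigma$. Reversing the fine permutations of length $n+1$ with $j+n$ inversions gives
$$\operatorname{av}_{n+1}^k(\sigma)\ge e^{-\varepsilon(n+1)}\binom{2n+j}{n}\ge e^{-\varepsilon(n+1)}\Big(1+\frac1{D+1}\Big)^n\binom{n+j}n.$$
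For small $\varepsilon$, this proves (1).

*The lower end.* Now let $k\le Dn$. Write $\sigma=\sigma_1\oplus\dots\oplus\sigma_r$ in components, with $\tau=\sigma_i$. For a permutation $\gamma$, let $f(\gamma)$ be the largest $f$ such that $\gamma$ contains $\sigma_1\oplus\dots\oplus\sigma_f$. The value $f(\gamma\oplus\gamma')$ depends only on $f(\gamma)$ and $\gamma'$. Say that a $\sigma$-avoider $\gamma$ is *stalled* if $|\sigma_{f(\gamma)+1}|>1$. In that case $f(\gamma\oplus1)=f(\gamma)$.

Consider three injections into $\operatorname{Av}_{n+1}^k(\sigma)$.

- If $\pi\in\operatorname{Av}_n^k(\sigma)$ is split, send it to $\pi[1]$.
- If $\pi\in\operatorname{Av}_n^k(\sigma)$ is not split but has a stalled prefix, insert a component $1$ after the shortest one. This preserves $f(\pi)$ and the shortest stalled prefix. The result contains $\pi$, so it is not split.
- If $\omega\in\operatorname{Av}_{n-1}^{k-1}(\sigma)$ is split, send it to $\omega[21]$.

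The three images are disjoint by Lemma 2.2. Let $S$ be the number of split permutations in $\operatorname{Av}_{n-1}^{k-1}(\sigma)$. Call $\pi\in\operatorname{Av}_n^k(\sigma)$ *bad* if it is not split and has no stalled prefix. It remains to show that at most $S$ permutations are bad.

Write a bad permutation as $\pi'\oplus\gamma\oplus\pi''$, where $\pi'$ is the longest prefix avoiding $\alpha\oplus\tau$ and $\gamma$ is the next component. Then $\gamma$ contains $\tau$ and $\pi''$ avoids $\beta$. Hence $\pi'\oplus Z\oplus\pi''$ is split for every fine $Z$. Put $p=|\gamma|\ge T$ and $j=\operatorname{inv}(\gamma)\geq1$, and let $\mathcal P_{p,j}$ be the set of pairs $(\pi',\pi'')$ that arise with these parameters.

Since no prefix is stalled, $f$ increases strictly along the prefixes of $\pi$. Moreover, $i-p\le f(\pi')<i$. Therefore:

$(*)$ *Any permutation having $\pi'$ as a prefix determines $\pi'$ up to $p$ possibilities.*

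Indeed, $\pi'$ is the shortest prefix with its value of $f$. Choose integers $D_1$ large in terms of $D$, then $D_2$ large in terms of $D_1$, and finally $T$.

*Suppose that $j\le D_2p$.* Replace $\gamma$ by a fine $Z$ of length $p-1$ with $j-1$ inversions. The result is counted by $S$, and by $(*)$ it arises from at most $p$ triples $(\pi',Z,\pi'')$. Take $c$ from Lemma 2.3(2) for $D_2$, and use Lemma 2.3(1) with $\varepsilon=c/2$. Since $\binom{p+j}p\le(p+j)^2\binom{p+j-2}{p-1}$, the number of bad permutations with parameters $p,j$ is at most
$$p(p+j)^2e^{-cp/2}S.$$
For large $T$, the sum over $p\ge T$ and $j\le D_2p$ is at most $S/2$.

*Suppose that $j>D_2p$.* We will spread the inversions of $\gamma$ over more entries. Put $m=\lceil j/D_1\rceil$, so that $p\le m\le n/4$. At most $n/2$ entries have degree above $4D$, so at least $n/4$ entries of $\pi'\oplus\pi''$ have degree at most $4D$. Mark $m$ of them, in one of at least $(n/4m)^m$ ways. Let $j'\le4Dm$ be the number of inversions involving a marked entry.

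Next choose a fine $Z$ of length $p+m-1$ with $j+j'-1$ inversions. Its length is between $m$ and $2m$, and it has between $D_1m/2$ and $(D_1+4D)m$ inversions. Lemma 2.3(1) with $\varepsilon=1$ gives at least $(D_1/30)^m$ choices. Deleting the marked entries from $\pi'\oplus Z\oplus\pi''$ produces a permutation counted by $S$.

To reverse this, we specify the columns of the marked entries, then their rows using (2), and then apply $(*)$. There are at most $p\binom{2n}m(9D)^m$ possibilities. Thus
$$|\mathcal P_{p,j}|\le p\,(2160\,eD/D_1)^mS\le e^{-2m}S.$$
The number of possible $\gamma$ is at most $\binom{p+j}p\le e^{j/D_1}\le e^m$, by the choice of $D_2$. So at most $e^{-j/D_1}S$ bad permutations have parameters $p,j$. For large $T$, the sum over $p\ge T$ and $j>D_2p$ is again at most $S/2$. ∎

## 3 Doubling and sliding

From now on $\sigma=\mathrm{id}_a\oplus\rho$, where $a$ is larger than a suitable absolute constant, and $n\ge a$. Nothing in this section depends on the structure of $\rho$.

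The *height* of an entry is the length of the longest increasing subsequence ending there. The entries of height $t$ form a decreasing sequence, called *layer $t$*. Let $X$ be the set of entries of $\pi$ of height less than $a$, and let $Y$ be the set of the others. Then
$$\pi\text{ avoids }\sigma\iff Y\text{ avoids }1\oplus\rho.\tag{4}$$
We always write $N=|X|$. Note that $N\ge a-1$, so $N$ is large, although it may be tiny compared with $n$.

For $1\le t<a$, let $P_t$ be the set of entries of height at most $t$, let $R_t$ be its complement, and put $N_t=|P_t|$. For each entry of $P_t$, count the entries of $R_t$ to its left. These numbers form a partition $\lambda_t$. Counting the entries of $R_t$ below instead gives a partition $\nu_t$. The *data* $(P_t,R_t,\lambda_t,\nu_t)$ determine $\pi$. No entry of $R_t$ lies southwest of an entry of $P_t$, so
$$\operatorname{inv}(\pi)=\operatorname{inv}(P_t)+\operatorname{inv}(R_t)+|\lambda_t|+|\nu_t|.\tag{5}$$

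A *bond* is an inversion whose entries occupy adjacent columns and adjacent rows. To *double* an entry is to replace it by a bond. Doubling an entry of degree $d$ adds $d+1$ inversions and exactly one bond.

**Lemma 3.1.** *Let $\pi$ avoid $\sigma$, and let $1\le t<a$. The following operations preserve avoidance of $\sigma$, and do not change the height of any entry:*

1. *doubling an entry of $X$, with both copies inheriting its height;*
2. *replacing $\lambda_t$ and $\nu_t$ by partitions contained in them, while keeping the patterns $P_t$ and $R_t$.*

*Proof.* An increasing subsequence uses at most one entry of a bond, so doubling preserves heights.

Removing a corner cell from $\lambda_t$ swaps two adjacent columns, of which the left holds some $q\in R_t$ and the right holds some $p\in P_t$. The only effect is to move $p$ from southeast of $q$ to southwest of $q$. All old increasing subsequences survive, so no height drops. The old heights still increase strictly along every increasing subsequence, so no height rises. The same applies to $\nu_t$.

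Neither operation changes the pattern $Y$, so (4) finishes the proof. ∎

Doubling repeats a row or a column in the diagrams of $\lambda_t$ and $\nu_t$, so it can only enlarge them. We may therefore double an entry inside $P_t$ or $R_t$, and pay for the new inversions with cells of the *original* partitions. The easiest case is when one partition offers very many ways to pay.

**Definition 3.2.** The permutation $\pi$ is *wide* if the distinct parts of $\lambda_{a-1}$, or those of $\nu_{a-1}$, have sum at least $10N^2$.

**Proposition 3.3.** *At most $\frac14\operatorname{av}_{n+1}^k(\sigma)$ members of $\operatorname{Av}_n^k(\sigma)$ are wide.*

*Proof.* Suppose that the condition holds for $\lambda=\lambda_{a-1}$. Double the rightmost entry of $X$. This adds $d\le N$ inversions inside $X$ and repeats the largest part of $\lambda$.

Choose a pair of integers $(v,u)$ uniformly at random, subject to $v$ being a part of $\lambda$ and $0\le u\le v-d$. There are at least $9N^2$ such pairs. Form $\lambda'$ from $\lambda$ by replacing one copy of $v$ with the two parts $u$ and $v-d-u$. Then $\lambda'$ is contained in the enlarged partition. By Lemma 3.1 and (5), using $\lambda'$ and the original $\nu_{a-1}$ gives a member of $\operatorname{Av}_{n+1}^k(\sigma)$.

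The image determines $N$, $X$, $Y$, $\nu_{a-1}$ and $d$. It also determines $\lambda$, $v$ and $u$, once we name the two new parts. The load is therefore at most $(N+2)^2/(9N^2)\le1/8$. The case of $\nu_{a-1}$ is symmetric. ∎

In general there may be few ways to pay, but we can still do so with a bounded loss of information. The *Durfee size* of a partition is the side of the largest square in its diagram.

**Lemma 3.4.** *Fix positive integers $K$ and $d$. On the set of partitions of Durfee size at least $\max\{d/K,8K\}$, there is a random map $\lambda\mapsto\lambda'\subseteq\lambda$ with $|\lambda'|=|\lambda|-d$ and load at most $6^{4K}$.*

*Proof.* We first remove $u\geq1$ cells from a partition of Durfee size at least $u$. Choose one of its $c$ corners uniformly. Either the row or the column of that corner has length at least $u$. Shorten the row by $u$ if possible, and otherwise the column, and sort again. The Durfee size drops by at most one.

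If the result has $c'$ corners, then $c\ge\max\{1,c'-1\}$. The move is reversed by naming the new length of the shortened row or column, for which there are at most $2(c'+1)$ options. The load is thus at most $2(c'+1)/\max\{1,c'-1\}\le6$.

Now write $d$ as a sum of $4K$ nearly equal nonnegative integers, and perform one move for each nonzero term. If the initial Durfee size is $\delta$, then each term is at most $\lceil\delta/4\rceil\le\delta/2$. The Durfee size stays at least $\delta-4K\ge\delta/2$, so every move is possible. ∎

To outweigh this loss, we need many more entries available for doubling than there are bonds. Fix $\eta=6^{-5000}$.

**Definition 3.5.** The permutation $\pi$ is *reducible* if

1. some pattern contained in $X$ has at least $\eta N$ bonds; or
2. at least $\eta N$ vertices of $G_X$ have degree at most $10^8$.

Let $r_t$ be the size of layer $t$ for $1\le t<a$. Set $r_a=0$ and $w_t=r_t+r_{t+1}$, so that $\sum_{t<a}w_t\le2N$. Let $\delta_t$ be the larger of the Durfee sizes of $\lambda_t$ and $\nu_t$, and put $\delta_0=N_0=0$.

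The $i$-th entry of $P_t$ from the right lies in column $N_t-i+1+(\lambda_t)_i$. This gives the following interpretation of $\delta_t$.

$(**)$ *At most $\delta_t$ entries of $P_t$ lie outside the first $N_t$ columns, and at most $\delta_t$ entries of $R_t$ lie inside them. The same holds for rows.*

**Lemma 3.6.** *If $\pi$ is not reducible, then there are an integer $\delta\ge10^4$ and a set $\mathcal T\subseteq\{1,\dots,a-1\}$ with $\sum_{t\in\mathcal T}w_t\ge N/3$, such that for every $t\in\mathcal T$:*

- *$\delta_t\ge\delta$; and*
- *at least $N/50$ entries of $X$ have degree less than $1004\delta$ within their own part, $P_t$ or $R_t$.*

*Proof.* Define the *width* of layer $t$ as $\max\{\delta_{t-1},\delta_t\}$. Let $\delta^*$ be a median width: the layers of width at least $\delta^*$ hold at least $N/2$ entries of $X$, and so do the layers of width at most $\delta^*$. Put $\delta=\max\{\delta^*,10^4\}$, and call a layer *thin* if its width is at most $\delta$.

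*Claim. If $\delta\le N/1000$, then at least $N/50$ entries of $X$ have degree less than $1004\delta$ in $G_\pi$.*

Consider a thin layer $t$. By $(**)$, at most $2\delta$ of its entries lie outside the columns $(N_{t-1},N_t]$. These columns therefore contain at most $2\delta$ other entries. Hence at most $4\delta$ consecutive pairs of the layer fail to occupy adjacent columns, and likewise for rows. The layer thus contains at least $r_t-1-8\delta$ bonds of $X$, which is at least $r_t/2$ if $r_t\ge18\delta$. Since $\pi$ is not reducible, such layers hold at most $2\eta N$ entries. The thin layers with $r_t<18\delta$ consequently hold at least $N/4$ entries.

List these small thin layers in order, and group them greedily into batches holding between $8\delta$ and $26\delta$ entries. We obtain at least $N/(104\delta)-1$ batches. If a batch begins with layer $t$ and ends with layer $t'$, define its *span* as the interval $(x,y]=(N_{t-1},N_{t'}]$. The spans are disjoint, so at most $N/(1000\delta)$ of them are longer than $1000\delta$. At least $N/(200\delta)$ batches remain.

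Take one of these. There are $y-x\ge8\delta$ entries with heights in $[t,t']$, and by $(**)$ all but $4\delta$ of them lie in the square $(x,y]^2$. Fix such an entry in the square. A neighbor of height below $t$ has its row or column beyond $x$. A neighbor of height above $t'$ has its row or column at most $y$. By $(**)$, there are at most $2\delta$ neighbors of each kind, so the degree is less than $y-x+4\delta\le1004\delta$. Each batch supplies at least $4\delta$ such entries, which proves the claim.

If $\delta^*<10^4$, the claim applies and makes $\pi$ reducible by the second condition of Definition 3.5. Hence $\delta=\delta^*$, and the indices $t$ with $\delta_t\ge\delta$ have total weight at least $N/2$. If $\delta\le N/1000$, let $\mathcal T$ consist of all of them.

If $\delta>N/1000$, keep only those with $N_t\ge N/50$. Every entry of $P_t$ then qualifies, as its degree within $P_t$ is less than $N$. Each layer is decreasing, so it has at most $\eta N+1$ entries. The discarded weight is therefore at most $2N/50+\eta N+1\le N/6$. ∎

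**Proposition 3.7.** *At most $\frac14\operatorname{av}_{n+1}^k(\sigma)$ members of $\operatorname{Av}_n^k(\sigma)$ fail to be reducible.*

*Proof.* Given such a permutation $\pi$, choose $t\in\mathcal T$ with probability proportional to $w_t$. Then choose uniformly one of the entries provided by Lemma 3.6, and double it within its part. This adds $d\le1004\delta$ inversions to that part. One of $\lambda_t$ and $\nu_t$ has Durfee size at least $\delta$. Remove $d$ cells from it, using Lemma 3.4 with $K=1004$. By Lemma 3.1 and (5), the new data are those of a permutation $\pi^+\in\operatorname{Av}_{n+1}^k(\sigma)$ at the same index $t$.

We bound the load of $\pi^+$, which determines $N$. Any preimage chooses $t$ with probability at most $3w_t(\pi^+)/N$. These bounds sum to at most $6(N+1)/N\le9$.

Fix a value of $t$ through which $\pi^+$ can be reached. The doubled entry forms a bond in one of the two patterns $P_t$ and $X\cap R_t$ of $\pi^+$. Since some preimage is not reducible, these patterns have at most $2\eta N+1\le3\eta N$ bonds altogether. Naming the bond determines the original patterns $P_t$ and $R_t$, the chosen entry, and $d$. That entry was chosen with probability at most $50/N$. Finally, there are two options for which partition was reduced, each contributing load at most $6^{4016}$. The total load is at most
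$$9\cdot3\eta N\cdot\frac{50}N\cdot2\cdot6^{4016}\le\frac14.\qquad∎$$

## 4 Dismantling and rebuilding

It remains to count the permutations that are reducible but not wide. Here we use both the large component of $\rho$ and the lower bound on $a$.

Write $1\oplus\rho=\alpha\oplus\tau\oplus\beta$, where $\tau$ is a component with $|\tau|\ge T$. Note that $\alpha$ is nonempty and $h\geq1$. In this section, *split* refers to this decomposition.

We will use an integer $s\ge3$, to be fixed in Proposition 4.4. We assume that $T>s$, and that $D$ and $C$ are large in terms of $s$. The hypothesis of Theorem A then makes $a/(h^2\log a)$ as large as we need. Fix $n$ and $k$ with
$$Dn\le k\le\tbinom n2-Dn,$$
and fix $N$. Let $\mathcal F_N$ be the set of members of $\operatorname{Av}_n^k(\sigma)$ with $|X|=N$ that are reducible but not wide. Put
$$A=\lfloor a/\log a\rfloor\qquad\text{and}\qquad\ell=\lfloor\eta N/h\rfloor.$$

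For a pair $(U,V)$ of permutations, define
$$\begin{aligned}
m&=n+1-|U|-|V|,\\
b&=k-\operatorname{inv}(U)-\operatorname{inv}(V),\\
\bar b&=\tbinom{n+1}2-k-\operatorname{coinv}(U)-\operatorname{coinv}(V).
\end{aligned}$$
These are the numbers of entries, inversions and noninversions that must be added to turn the pair into a permutation of length $n+1$ with $k$ inversions. We also write $z=\min\{b,n\}$.

**Definition 4.1.** The pair $(U,V)$ is a *remnant* if

1. $U$ avoids $\mathrm{id}_{a-A}$ and $V$ avoids $1\oplus\rho$;
2. $N/2\le|U|\le N$ and $\eta N+1\le m\le N$;
3. $b\ge sN$ and $\bar b\ge\max\{sN,n\}$; and
4. $V$ is split, or $b\ge\ell^2$.

The last condition is our counterpart of the trade-off between connectivity and edges in [Ver26]. Either we can separate the inversion graph at a place where new entries are harmless, or the attempt releases many inversions.

**Lemma 4.2.** *There is an absolute constant $C_0$, independent of $s$, such that*
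$$|\mathcal F_N|\le C_0^N\sum_{\text{remnants}}z^2.$$

*Proof.* We turn $\pi\in\mathcal F_N$ into a remnant in five steps. The first four are deterministic, with any choices made by a fixed rule.

*Step 1: Keep only the pair $(X,Y)$.* As $\pi$ is not wide, (3) leaves at most $e^{11N}$ possibilities for the set of parts of $\lambda_{a-1}$. There are at most $2^N$ possibilities for their multiplicities. The same holds for $\nu_{a-1}$.

*Step 2: Delete $\lceil\eta N\rceil$ entries of $X$.* Suppose that the pattern of some $W\subseteq X$ has at least $\eta N$ bonds. Delete the right-hand entries of $\lceil\eta N\rceil$ of these bonds. To recover $X$, it suffices to know the columns and rows occupied by $W$, which surviving entries belong to $W$, and which positions of $W$ were deleted. This gives at most $16^N$ possibilities.

Otherwise, delete $\lceil\eta N\rceil$ entries of degree at most $10^8$ in $G_X$. By (2), there are at most $2^N(2\cdot10^8+1)^N$ possibilities for their coordinates.

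*Step 3: Delete the $A$ smallest layers of what remains of $X$.* Here we count $a-1$ layers, including empty ones. The result $U$ avoids $\mathrm{id}_{a-A}$. At most $AN/(a-1)\le2N/\log a$ entries are deleted. They are recovered from their sets of columns and rows, together with a layer number for each such column and row. There are at most $4^Na^{4N/\log a}=(4e^4)^N$ possibilities.

*Step 4: Try to split $Y$.* If $Y$ avoids $\alpha$, it is already split, and we put $V=Y$. Otherwise, work in the coordinates of the pattern $Y$, and let $x$ be minimal such that the square $[1,x]^2$ contains $\alpha$. By minimality, this square avoids $\alpha\oplus\tau$. The square $(x,|Y|]^2$ avoids $\tau\oplus\beta$, because $Y$ avoids $1\oplus\rho$.

Delete the entries outside these two squares one by one. Stop when none is left, or as soon as at least $\ell^2$ inversions have been destroyed. The result $V$ satisfies condition 4.

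Let $W$ consist of all deleted entries except the last. Fewer than $\ell^2$ inversions of $Y$ involve $W$. A northwestern entry of $W$ has coordinates $(x-u,x+v)$ with $u\ge0$ and $v\ge1$, and it has at least $u+v$ smaller entries to its right. Hence $\sum(u+v)<\ell^2$ over these entries. The numbers $u$ are distinct, as are the numbers $v$, so there are fewer than $\ell$ such entries. By (3), the set of values $u$ and the set of values $v$ each have at most $2e^{2\ell}$ possibilities. The southeastern entries are symmetric. In particular, at most $2\ell$ entries are deleted, and the pattern $W$ has at most $e^{2h\ell}\le e^{2N}$ possibilities.

The last deleted entry has degree at most $z$ in $G_Y$, where $z$ is computed for the current pair $(U,V)$. By (2), it has at most $(2z+1)^2$ possible positions relative to $(x,x)$. Finally, let $x_V$ be minimal such that the square $[1,x_V]^2$ of $V$ contains $\alpha$. We deleted nothing from $[1,x]^2$, so $x_V\le x\le x_V+2\ell$.

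Altogether, each pair $(U,V)$ obtained so far has at most
$$C_1^N(1+z)^2\tag{6}$$
preimages, where $C_1$ is absolute. Since $U$ and $V$ are disjoint sets of entries of $\pi$, we have $b\ge0$ and $\bar b\ge n$. Also, $b+\bar b\ge\binom m2\ge2sN$, so at most one of $b$ and $\bar b$ is smaller than $sN$.

*Step 5: Raise $b$ and $\bar b$ to at least $sN$.* Suppose first that $b<sN$. As long as this holds, $U$ and $V$ together have more than $(D-s)n$ inversions. Their entries of degree at least $8s$ thus have total degree at least $2(D-s)n-8sn\ge Dn$. Delete one of these entries, with probability proportional to its degree, and repeat until $b\ge sN$. This takes at most $N/8+1$ deletions.

A given entry of degree $c$ is chosen with probability at most $c/(Dn)$. By (2), there are at most $(n+1)(2c+1)\le6cn$ ways to reinsert an entry of that degree. For fixed $c$, one deletion therefore has load at most $6c^2/D$.

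The degrees in all but the last deletion sum to less than $sN$. In terms of the final pair, the last degree is at most $z$ and lies in $(b-sN,b]$. Summing over all degree sequences, we find that the load of this step is at most
$$sN\cdot6z^2\cdot e^N\sum_{j\ge0}\Big(\sum_{c\ge1}\frac{6c^2}De^{-c/s}\Big)^j\le12sNe^Nz^2,$$
provided that $D$ is large in terms of $s$. The pairs entering this procedure have $b<sN$, so (6) is at most $C_1^N(1+sN)^2$ for them.

If instead $\bar b<sN$, do the same with noninversions in place of inversions, using $\binom n2-k\ge Dn$. In this case $n\le\bar b<sN$ initially, so both the last degree and the value of $z$ in (6) are less than $sN$.

Deleting entries cannot decrease $b$ or $\bar b$, and it preserves conditions 1 and 4. In all, we have deleted at least $\eta N$ entries, and at most
$$\lceil\eta N\rceil+2N/\log a+2\ell+N/8+1\le N/2.$$
The final pair is thus a remnant. Since $N$ is large in terms of $s$, the polynomial factors above are at most $e^N$ in total. The load of a remnant is therefore at most $(e^2C_1)^Nz^2$. ∎

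**Lemma 4.3.** *We have*
$$\sum_{\text{remnants}}z^2\le N^{10}(s/e)^{-\eta N/2}\operatorname{av}_{n+1}^k(\sigma).$$

*Proof.* We begin with a way of gluing two permutations. Let $X'$ avoid $\mathrm{id}_a$, let $Y'$ avoid $1\oplus\rho$, and let $\nu$ be a partition with at most $|X'|$ parts, each at most $|Y'|$. Place $X'$ entirely to the left of $Y'$. Interleave their rows so that the parts of $\nu$ count the entries of $Y'$ below each entry of $X'$. All entries of $X'$ have height less than $a$, so the result avoids $\sigma$ by (4). It has $\operatorname{inv}(X')+\operatorname{inv}(Y')+|\nu|$ inversions. Together with $|X'|$, it determines $X'$, $Y'$ and $\nu$.

Now fix a remnant. Put $q=\lfloor(m-1)/s\rfloor$, and choose arbitrary permutations $B_1,\dots,B_q$ of length $s$. There are $(s!)^q\ge(s/e)^{\eta N/2}$ choices. For each, we construct at least $z^2/N^6$ members of $\operatorname{Av}_{n+1}^k(\sigma)$.

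*Case 1: $b<\ell^2$.* Then $V$ is split. Let $Z=B_1\oplus\dots\oplus B_q\oplus\mathrm{id}_{m-sq}$. This avoids $\tau$, since $s<T$. Take $X'=U$ and $Y'=V[Z]$, which avoids $1\oplus\rho$ by Lemma 2.2. We have $\operatorname{inv}(Z)\le sN\le b$, and hence
$$0\le b-\operatorname{inv}(Z)\le\eta^2N^2\le|X'||Y'|.$$
So there is an admissible $\nu$ of size $b-\operatorname{inv}(Z)$, and gluing gives a member of $\operatorname{Av}_{n+1}^k(\sigma)$. One is enough, since $z<N^2$.

*Case 2: $b\ge\ell^2$.* This time we put the blocks in the $A$ vacant layers. If $V$ is empty, first replace it by the permutation $1$. This lowers $m$ by one, and leaves $b$ and $\bar b$ unchanged.

Let $Z$ be the skew sum of $B_1,\dots,B_q$ and a decreasing permutation of length $m-sq$. Put $g=\lfloor A/s\rfloor$. Cut $Z$, at multiples of $s$, into at most $g$ consecutive segments of length at most $N/g+s$. For $0\le i\le m$, let $Z_i^-$ be the pattern of the first $i$ entries of $Z$. Let $Z_i^+$ be the direct sum of what remains of the segments after these entries are removed. Define
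$$X_i=Z_i^-\ominus(Z_i^+\oplus U).$$
Increasing subsequences of $Z$ have length at most $s$, so those of $Z_i^+$ have length at most $gs\le A$. Thus $X_i$ avoids $\mathrm{id}_a$.

Write $N'=|U|+m\le2N$, and put
$$e_i=\operatorname{inv}(X_i)-\operatorname{inv}(U),\qquad E=\tbinom{N'}2-\tbinom{|U|}2.$$
Then $0\le e_i\le E\le2N^2$. We need three further facts.

- We have $e_0\le N(N/g+s)\le\ell^2\le b$. The middle inequality holds because $g$ and $N$ are both at least a large multiple of $h^2$.
- We have $e_m=E-\operatorname{coinv}(Z)\ge E-sN\ge E-\bar b$.
- We have $|e_{i+1}-e_i|<N'$, since $X_{i+1}$ is obtained from $X_i$ by moving one entry.

The definitions give $b-(E-\bar b)=N'|V|\ge N'$. Hence the least $i$ with $e_i\ge E-\bar b$ also satisfies $e_i\le b$. For this $i$,
$$0\le b-e_i\le N'|V|.$$
Glue $X'=X_i$ to $Y'=V$, using any admissible partition $\nu$ of size $b-e_i$.

There is at least one such partition, which suffices if $z\le N^3$. Suppose that $z>N^3$. Then the three numbers
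$$b-e_i,\qquad N'|V|-(b-e_i)=\bar b-(E-e_i),\qquad |V|$$
are all at least $z/2$. By Sylvester's theorem (see [Pro82]), the numbers of partitions inside a fixed rectangle, listed by size, form a symmetric unimodal sequence. So there are at least as many choices of $\nu$ as there are partitions of $\lfloor z/2\rfloor$ into at most three parts. This is at least $z^2/50\ge z^2/N^6$.

*Recovering the choices.* Suppose that we are given the resulting permutation, the case used, whether $V$ was replaced, and the numbers $|U|$, $m$ and $i$. In Case 1, Lemma 2.2 recovers the remnant and all blocks. In Case 2, we can read off the remnant and all blocks except the one, if any, that is cut at position $i$. The rows of its two parts can be interleaved in at most $2^s$ ways. Each permutation is therefore produced at most $3N^2(N+1)2^s\le N^4$ times, and the lemma follows. ∎

**Proposition 4.4.** *For a suitable absolute constant $s$, at most $\frac14\operatorname{av}_{n+1}^k(\sigma)$ members of $\operatorname{Av}_n^k(\sigma)$ are reducible but not wide.*

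*Proof.* Since $C_0$ does not depend on $s$, we can choose $s$ with $(s/e)^{\eta/2}\ge4C_0$. Lemmas 4.2 and 4.3 give
$$|\mathcal F_N|\le N^{10}4^{-N}\operatorname{av}_{n+1}^k(\sigma).$$
Now sum over $N\ge a-1$. ∎

## 5 Proofs of the theorems

The constants are chosen in the following order. We fixed $\eta$ in Section 3, then $C_0$ in Lemma 4.2, and then $s$ in Proposition 4.4. Next we choose an integer $D$ large enough for Step 5 of Lemma 4.2. After that we choose $T>s$ large enough for Proposition 2.4, and finally $C$. None of these choices depends on $\rho$.

*Proof of Theorem C.* Every member of $\operatorname{Av}_n^k(\sigma)$ is counted by at least one of Propositions 3.3, 3.7 and 4.4. ∎

*Proof of Theorem A.* If $n<a$, then no permutation of length $n+1$ contains $\sigma$, and (1) is clear. If $n\ge a$, then Theorem C and Proposition 2.4 together cover every $k$. ∎

*Proof of Theorem B.* Suppose that every pattern $\gamma$ of length $p$ satisfies $\log L(\gamma)\le p^{\kappa+o(1)}$. This holds with $\kappa=1$ by [Fox13], and with $\kappa=1/2$ by [SW26]. We also use the inequality
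$$\sqrt{L(\alpha\oplus1\oplus\beta)}\le\sqrt{L(\alpha\oplus1)}+\sqrt{L(1\oplus\beta)},\tag{7}$$
which follows from [CJS12, Lemmas 3 and 4].

Fix $0<\varepsilon<1$, and put
$$p=\lfloor m^{(1-\varepsilon)/(2\kappa)}\rfloor,\qquad q=\lfloor(1-\varepsilon)m/p\rfloor,\qquad a=m-pq-1.$$
Let $\rho=\tau_1\oplus\dots\oplus\tau_q\oplus1$, where the $\tau_i$ are indecomposable of length $p$. The pattern $1\oplus\rho$ is contained in $1\oplus\tau_1\oplus1\oplus\dots\oplus1\oplus\tau_q\oplus1$. Repeated use of (7) gives
$$h\le2\log q+\max_i\log L(1\oplus\tau_i\oplus1)\le m^{(1-\varepsilon)/2+o(1)}.$$
Since $a\ge\varepsilon m-1$, Theorem A applies for all large $m$. The patterns $\mathrm{id}_a\oplus\rho$ are nontrivial and have length $m$.

There are at least $(p-1)!$ choices for each $\tau_i$, so we obtain at least
$$((p-1)!)^q=(m!)^{(1-\varepsilon)^2/(2\kappa)+o(1)}$$
patterns. Let $\varepsilon$ tend to zero. ∎

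## 6 Future directions

**Shorter prefixes.** The dependence of $a$ on $\rho$ has a single source. Step 4 of Lemma 4.2 discards a pattern at a cost of $e^h$ per entry, so we can afford only about $N/h$ deletions. It would be cheaper to reuse that pattern when rebuilding.

**Problem 6.1.** Does Theorem A hold with $a$ bounded below by an absolute constant?

**Smaller components.** Our value of $T$ is enormous. Lemma 3.4 loses a large constant factor, and we compensate by requiring that very many permutations avoid $\tau$. Treating small components in this way would require a nearly lossless version of that lemma.

**Problem 6.2.** Suppose that $\rho$ has a component of length at least three. Is $\mathrm{id}_a\oplus\rho$ inversion monotone for all sufficiently large $a$?

## A Some estimates

We prove Lemma 2.3. The inversion table of a permutation of length $n$ is the sequence $(c_1,\dots,c_n)$, where $c_i$ counts the smaller entries to the right of position $i$. These are exactly the integer sequences with $0\le c_i\le n-i$, and the sum of the table is the number of inversions. The first $x$ entries form a prefix if and only if $i+c_i\le x$ for all $i\le x$.

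*Proof of Lemma 2.3(1).* Let $B$ be a large integer and $n\ge B^2$. Divide the positions into blocks of length $B^2$, with the last block possibly shorter. Reserve the last $B$ positions of each block, or the whole block if it has fewer. At most $2n/B$ positions are reserved.

Take any sequence of $n$ nonnegative integers with sum $j$. Set to zero all reserved terms, and also the at most $Dn/B$ terms larger than $B$. At least $n/2$ unreserved terms are now at most $B/2$. Raise these to $B$ one after another, the last possibly only partway, until the sum is $j$ again. This changes at most $2Dn/B+1$ terms.

The result is the inversion table of a permutation whose components have length at most $B^2$. It differs from the original sequence in at most $u=\lceil(3D+3)n/B\rceil$ places. It therefore has at most $\binom nu\binom{j+u}u\le e^{\varepsilon n/2}$ preimages, if $B$ is large enough. The number of original sequences is
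$$\binom{n+j-1}{n-1}\ge\frac1{D+1}\binom{n+j}n,$$
and the claim follows for large $n$. ∎

*Proof of Lemma 2.3(2).* We may assume that $j\ge1$. Put $q=j/(n+j)\le D/(D+1)$, and let $c_1,\dots,c_n$ be independent with $\mathbb P(c_i=v)=(1-q)q^v$. Each sequence with sum $j$ has probability
$$(1-q)^nq^j\ge\frac1{(n+j+1)\binom{n+j}n},$$
because $j$ is a mode of the binomial distribution with parameters $n+j$ and $q$. For the table of an indecomposable permutation, the intervals $[i,i+c_i-1]$ cover $[1,n-1]$. It thus suffices to show that this event has exponentially small probability, uniformly in $q$.

Choose $\theta>0$ with $e^\theta D/(D+1)<1$. Then choose $B$, depending only on $D$, so large that $\mathbb E\exp(\theta c_i\mathbf 1_{c_i>B})\le e^{\theta/20}$. Call an interval *long* if $c_i>B$. By Markov's inequality, the long intervals have total length at most $n/10$, except with probability at most $e^{-\theta n/20}$.

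Condition on the long intervals, and suppose that their total length is at most $n/10$. Take $\lfloor(n-1)/B\rfloor$ consecutive blocks of length $B$ in $[1,n-1]$. A long interval of length $c$ meets at most $3c/B$ blocks. For large $n$, at least $n/(2B)$ blocks therefore meet no long interval.

If all terms in such a block are zero, then its last position is uncovered. This happens independently for these blocks, each time with conditional probability at least $(D+1)^{-B}$. The probability of a cover is consequently at most
$$e^{-\theta n/20}+\big(1-(D+1)^{-B}\big)^{n/(2B)}.\qquad∎$$
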